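\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=25mm]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Probl}{Problem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\F}{\mathfrak F}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
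\newcommand{\Oo}{\mathrm O}
\newcommand{\step}[2]{\begin{itemize}\item[$(#1)$]{\it #2}\end{itemize}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Schmidt subgroups of finite simple groups\\ and local formations with the Shemetkov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formation $\F$ of finite groups has the Shemetkov property if every minimal non-$\F$-group is a Schmidt group or has prime order. Problem~9.74 of the Kourovka Notebook asks for all local formations with this property. The known answers require the minimal non-$\F$-groups to be solvable, and they leave open in general when this happens. We solve the problem without that hypothesis, both for hereditary and for arbitrary local formations. The formations are described by directed graphs on sets of primes that satisfy explicit arithmetic conditions. The main step is to determine, for every finite simple group and every extension of it by an outer automorphism of prime order, the pairs of primes $(r,s)$ for which it has a Schmidt $\{r,s\}$-subgroup with a normal Sylow $r$-subgroup.
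\end{abstract}

\section{Introduction}

\subsection{Minimal non-$\F$-groups and Shemetkov's problem}

All groups other than algebraic ones are assumed to be finite.

A {\it Schmidt group} is a non-nilpotent group whose proper subgroups are nilpotent. Its order has exactly two prime divisors $r$ and $s$, its Sylow $r$-subgroup is normal, and its Sylow $s$-subgroups are cyclic and not normal. We then speak of a {\it Schmidt $(r,s)$-group}. For a class $\F$, a {\it minimal non-$\F$-group} is a group outside $\F$ whose proper subgroups lie in~$\F$. In It\^o's version of the Frobenius normal complement theorem, every minimal non-$p$-nilpotent group is a Schmidt group \cite[IV.5.4]{Hup}. It is natural to ask which other classes obey such a theorem.

A {\it formation} is a class closed under homomorphic images and subdirect products. It is {\it hereditary} if it is also closed under subgroups. Let $f$ assign a formation, possibly empty, to each prime. Then $\LF(f)$ denotes the class of groups $G$ such that $G/C_G(V)\in f(r)$ for every chief factor $V$ of $G$ and every prime $r$ dividing~$|V|$. The formations $\LF(f)$ are called {\it local}.

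\begin{Def}
A formation $\F$ has the {\it Shemetkov property} if every minimal non-$\F$-group is a Schmidt group or a group of prime order.
\end{Def}

\begin{Probl}[L.\,A.~Shemetkov, 1984, {\cite[Problem~9.74]{Kour}}]\label{P}
{\rm Find all local formations with the Shemetkov property.}
\end{Probl}

Within the class of solvable groups, the problem was treated by Semenchuk and Vasil'ev~\cite{SV}. In the class of all groups, Kamornikov~\cite{Kam} and Ballester-Bolinches and P\'erez-Ramos~\cite{BP} studied the hereditary case; see also \cite[Section~6.4]{BE}. The resulting criterion says that each $f(r)$ can be taken to be the class of all $\pi_r$-groups for some set of primes $\pi_r$, and that {\it every minimal non-$\F$-group is solvable}. It does not say which families of sets $\pi_r$ satisfy the second requirement. Murashka~\cite{Mur} points out that all known solutions rest on this requirement, and he gives an effective test when $\F$ itself consists of solvable groups and involves finitely many primes. Our aim is a solution with no solvability assumption of either kind.

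By a {\it graph} we mean a directed graph $\Gamma$ without loops whose vertex set $\pi(\Gamma)$ consists of primes. For $r\in\pi(\Gamma)$ put
$$\Gamma_r=\{r\}\cup\{s\mid (r,s)\text{ is an arc of }\Gamma\}.$$

\begin{Def}[\cite{MV}]
The {\it $N$-critical graph} $\Gamma(G)$ of a group $G$ has vertex set $\pi(G)$, and $(r,s)$ is an arc if $G$ has a Schmidt $(r,s)$-subgroup. In this case we write $r\to_G s$.
\end{Def}

Similarly, the {\it graph of a local formation} $\F$ has as vertices the primes $r$ such that $\F$ contains a group of order $r$, and as arcs the pairs $(r,s)$ such that $\F$ contains a Schmidt $(r,s)$-group. To a graph $\Gamma$ and a vertex $r$ we attach the following classes.
\begin{itemize}
\item $\Hh(\Gamma)$ consists of the groups $G$ with $\Gamma(G)\subseteq\Gamma$.
\item $\F(\Gamma)$ consists of the $\pi(\Gamma)$-groups $G$ such that $G/O_{t'}(G)$ is a $\Gamma_t$-group for every $t\in\pi(\Gamma)$.
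\item $\A_r(\Gamma)$ consists of the groups in $\Hh(\Gamma)$ that either are $\Gamma_r$-groups or have a unique minimal normal subgroup, this subgroup being nonabelian and of order divisible by~$r$.
\item $\B_r(\Gamma)$ is the formation of all groups whose central chief factors have orders in~$\Gamma_r$.
\end{itemize}
We consider two conditions on $\Gamma$.
\begin{itemize}
\item[(A)] If $S$ is a nonabelian simple group and $\Gamma(S)\subseteq\Gamma$, then $\pi(S)\subseteq\Gamma_r$ for all $r\in\pi(S)$.
\item[(B)] If $A$ is an almost simple group whose socle $S$ has prime index $s$ and $\Gamma(A)\subseteq\Gamma$, then $s\in\Gamma_r$ for all $r\in\pi(S)$.
\end{itemize}

The following theorem solves Problem~\ref{P}.

\begin{Theo}[mod CFSG]\label{Main}
\
\begin{itemize}
\item[$(1)$] A graph $\Gamma$ is the graph of a local formation with the Shemetkov property if and only if it satisfies {\rm(B)}. The formations with this property and with graph $\Gamma$ are exactly the classes $\LF(f)$, where $f(r)=\varnothing$ for $r\notin\pi(\Gamma)$, and $f(r)$ is an arbitrary formation with
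$$\A_r(\Gamma)\subseteq f(r)\subseteq\B_r(\Gamma)\quad\text{for } r\in\pi(\Gamma).$$
\item[$(2)$] The map $\Gamma\mapsto\F(\Gamma)$ is a bijection from the graphs satisfying {\rm(A)} and {\rm(B)} onto the hereditary local formations with the Shemetkov property.
\item[$(3)$] The graphs $\Gamma(S)$ and $\Gamma(A)$ that occur in {\rm(A)} and {\rm(B)} are given by the arithmetic Conditions {\rm I--VII} of the Appendix, as stated in Theorems~{\rm\ref{Simple}} and~{\rm\ref{Almost}}.
\end{itemize}
\end{Theo}

Parts (1) and (2) do not use the classification of finite simple groups. They are proved by the standard methods of \cite{BP,Kam,MV}; in particular, the class $\Hh(\Gamma)$ comes from~\cite{MV}. Most of the work goes into part~(3).

\subsection{Schmidt subgroups of simple and almost simple groups}

\begin{Theo}[mod CFSG]\label{Simple}
Let $S$ be a nonabelian simple group, and let $r$ and $s$ be distinct prime divisors of~$|S|$. Then $S$ has a Schmidt $(r,s)$-subgroup if and only if $(S,r,s)$ satisfies one of Conditions {\rm I--VI}.
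\end{Theo}

For groups of Lie type the answer is almost uniform. Write the order of the universal group as $q^N\prod_i(q^{d_i}-\eps_i)$, and let $r$ be an odd prime not dividing~$q$. Then $r\to_S s$ exactly when $s$ divides some $d_i$ for which $r$ divides $q^{d_i}-\eps_i$. Outside the Suzuki and Ree groups, the only further arcs leaving such an $r$ are $(3,13)$ and $(5,31)$ in certain exceptional groups.

\begin{Theo}[mod CFSG]\label{Almost}
Let $A$ be an almost simple group whose socle $S$ has prime index~$s$. The arcs of $\Gamma(A)$ are the arcs of $\Gamma(S)$, together with the pairs $(r,s)$ such that $r\in\pi(S)\setminus\{s\}$ and $(A,r)$ does not satisfy Condition~{\rm VII}.
\end{Theo}

The generic arcs come from normalizers of the Sylow tori of Brou\'e and Malle~\cite{BM}. To show that there are no others in classical groups, we count the constituents of a Schmidt subgroup on the natural module, in the manner of Hall and Higman~\cite{HH}. In exceptional groups we use induction inside the algebraic group. The special primes $7$, $13$, $31$ and the Fermat primes are familiar from Revin's classification of the simple $D_\pi$-groups~\cite{Rev}. Theorem~\ref{Almost} reduces to a question on automorphisms centralizing a Sylow subgroup, a subject studied by Gross~\cite{Gross}; we treat the cases we need directly.

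In the hereditary case, only coprime field automorphisms matter in~(B).

\begin{Cor}[mod CFSG]\label{Hered}
The hereditary local formations with the Shemetkov property are exactly the classes $\F(\Gamma)$, where $\Gamma$ has the following property. Whenever $S$ is a nonabelian simple group such that $\Gamma$ contains $\pi(S)$ and all the arcs given for $S$ by Conditions {\rm I--VI}, both statements below hold.
\begin{itemize}
\item[{\rm(a)}] Any two primes in $\pi(S)$ are joined in $\Gamma$ in both directions.
\item[{\rm(b)}] Suppose that $S$ is of Lie type with universal group $L(q_0^s)$, where $s$ is a prime not dividing $|S|$. If $s\in\Gamma_r$ for all primes $r$ dividing $|L(q_0^s)|/|L(q_0)|$, then $s\in\Gamma_r$ for all $r\in\pi(S)$.
\end{itemize}
\end{Cor}

As an illustration, we determine the sets of primes to which the Frobenius theorem extends.

\begin{Cor}[mod CFSG]\label{Frob}
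For a set $\pi$ of primes, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] A group $G$ has a normal Hall $\pi'$-subgroup whenever $N_G(R)/C_G(R)$ is a $\pi$-group for all $r\in\pi$ and all $r$-subgroups $R$ of~$G$.
\item[$(ii)$] Either $2\notin\pi$, or $\pi$ contains all primes, or $3\notin\pi$ and $\pi(2^f-1)\nsubseteq\pi$ for every odd prime~$f$.
\end{itemize}
\end{Cor}

The case $2\notin\pi$ goes back to Arad and Chillag~\cite{AC}. The closely related minimal non-$\pi$-closed groups were studied by Belonogov~\cite{Bel}.

\subsection{Remarks}

\noindent$1^\circ$ Condition (B) does not imply (A). Let $\Gamma=\Gamma(\Alt_5)$, with arcs $(2,3)$, $(3,2)$, $(5,2)$. The nonabelian simple $\{2,3,5\}$-groups are $\Alt_5$, $\Alt_6$ and $\PSU_4(2)$, and their outer automorphism groups are $2$-groups. Hence (B) holds, while (A) fails for $\Alt_5$. So there are local formations with the Shemetkov property and graph $\Gamma$, but none of them is hereditary.

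\medskip
\noindent$2^\circ$ Nor does (A) imply (B). Take all arcs on $\{2,3,11,31\}$ and add $(2,5)$, $(11,5)$, $(31,5)$. No arc leaves $5$, so every group in $\Hh(\Gamma)$ is $5$-nilpotent, and (A) holds. By Theorem~\ref{Almost}, (B) fails for $\Aut(\PSL_2(32))$ and $r=3$.

\medskip
\noindent$3^\circ$ If $\pi(\Gamma)$ is finite, then (A) and (B) involve only finitely many groups. In general they form an infinite list of implications between finite sets of arcs. We do not attempt to extract an irredundant sublist.

\section{Preliminaries}

\subsection{Notation}

For a prime $r$ and an integer $a$ prime to $r$, let $e(a,r)$ be the multiplicative order of $a$ modulo~$r$. We write $\pi(n)$ for the set of prime divisors of $n$, $n_r$ for the $r$-part of $n$, and $\Z_r$ for the ring of $r$-adic integers. The signs $\eps,\eta$ are identified with $\pm1$, and $\GL_n^-(q)$ is the general unitary group. Group structures are written as in~\cite{Atlas}.

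A simple group of Lie type over a field of order $q$ and characteristic $p$ is written as $S=L/Z(L)$. Here $L=\G^F$, where $\G$ is a simple simply connected algebraic group over $\overline{\mathbb F}_p$ with Weyl group $W$, and $F$ is a Steinberg endomorphism. The Tits group is counted among the sporadic groups. The {\it factors} of $|L|$, their {\it degrees}, and the number $\omega(S,r)$ are defined in the Appendix.

\subsection{Known properties of Schmidt groups}

Throughout, $X=R\rtimes\langle y\rangle$ denotes a Schmidt $(r,s)$-group with $R=O_r(X)$, and $k=e(r,s)$.

\begin{Lemma}[{see \cite[III.5.2]{Hup}}]\label{Sch}
We have $R=[R,y]$, so $X$ is generated by the conjugates of~$y$. The element $y^s$ and the subgroup $\Phi(R)$ are central in $X$, and $R/\Phi(R)$ is a faithful irreducible module of order $r^k$ for $\langle y\rangle/\langle y^s\rangle$. Either $R$ is elementary abelian, or $R$ is nonabelian special and $k$ is even. If $r$ is odd, then $R$ has exponent~$r$. Every quotient of $X$ in which the image of $R$ is nontrivial is a Schmidt $(r,s)$-group. The group $X/\Phi(X)$ depends only on $(r,s)$.
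\end{Lemma}

\begin{Lemma}\label{Basic}
Let $G$ be a group.
\begin{itemize}
\item[$(1)$] $r\to_G s$ if and only if some $s$-element of $G$ normalizes an $r$-subgroup without centralizing it.
\item[$(2)$] If $H$ is a section of $G$, then $\Gamma(H)\subseteq\Gamma(G)$.
\item[$(3)$] If $Z\le Z(G)$, then $\Gamma(G)$ and $\Gamma(G/Z)$ have the same arcs.
\item[$(4)$] If $X\le G$, then $G$ has a chief factor $V$ such that either $V$ is an $r$-group not centralized by $y$, or $V$ is nonabelian and the image of $R$ in $G/C_G(V)$ is nontrivial.
\end{itemize}
\end{Lemma}

\begin{proof}
A non-nilpotent $\{r,s\}$-group with a normal Sylow $r$-subgroup contains a Schmidt $(r,s)$-subgroup. This gives~(1). For (2), let $K/N\cong X$ with $K\le G$, and let $P$ be a Sylow $r$-subgroup of the preimage of~$R$. By the Frattini argument, $N_K(P)$ contains an $s$-element mapping to $y$, and this element does not centralize~$P$. Statement (3) follows from (2) and Lemma~\ref{Sch}. For (4), take the factor $V=K/N$ of a chief series with $R\le K$ and $R\nleq N$.
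\end{proof}

\subsection{Schmidt subgroups of isometry groups}

\begin{Lemma}\label{Iso}
Let $X\le I$, where $I$ is $\GL_n^\eps(q)$, $\Sp_n(q)$ or $\Oo_n^\eta(q)$, and $q$ is odd if $I$ is orthogonal of odd dimension. Suppose that $r\nmid q$.
\begin{itemize}
\item[$(1)$] Let $r$ be odd. Let $\Lambda\le(\Z/r\Z)^\times$ be generated by $\eps q$ if $I=\GL_n^\eps(q)$, and by $q$ and $-1$ otherwise. Put $d=|\Lambda|$ and suppose that $s\nmid d$. Then $n\ge ds$. If $I$ is orthogonal and $n=ds$, then $r$ divides $q^{n/2}-\eta$.
\item[$(2)$] Let $r=2$. Then either $s\le n$, with $s\le n/2$ when $I$ is symplectic, or $I$ is not orthogonal and $s$ is a Fermat prime with $s\le n+1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $V$ be the natural module, extended to $\overline{\mathbb F}_p$, and let $\chi$ be a nontrivial irreducible constituent of the Brauer character of $R$ on~$V$.

If $\chi$ is linear, it is a character of $R/\Phi(R)$. The group of such characters can be identified with the field of order $r^k$, on which $y$ acts as multiplication by an element of order~$s$. If $\chi$ is nonlinear, then $R/\ker\chi$ is extraspecial of order $r^{1+k}$, because $y$ is irreducible on $R/\Phi(R)$. In this case $k$ is even, $s$ is odd, and $\chi(1)=r^{k/2}\equiv-1\pmod s$.

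(1) The group $\Lambda$ acts on the characters of $R$ by Galois conjugation and fixes the character of~$V$. If $\chi$ is nonlinear, it has $d$ distinct $\Lambda$-conjugates. Moreover, $\chi(1)+1$ is an even multiple of $s$, so $\chi(1)\ge 2s-1$ and $n>ds$. If $\chi$ is linear, its orbit under $\Lambda$ and $y$ has length $ds$, since $s\nmid d$. Thus $n\ge ds$.

Suppose that $I$ is orthogonal and $n=ds$. Each of the $s$ orbits of $\Lambda$ on the constituents gives a nondegenerate subspace of dimension $d$ defined over $\mathbb F_q$. These subspaces are pairwise orthogonal and are permuted transitively by $\langle y\rangle$. So they have a common type $\eta_0$, and $\eta=\eta_0^s$. Now $r$ divides $|\Oo_d^{\eta_0}(q)|$ but divides no $q^{2i}-1$ with $0<2i<d$. Hence $q^{d/2}\equiv\eta_0$ and $q^{n/2}\equiv\eta$ modulo~$r$.

(2) If $\chi$ is linear, then $V$ has $s$ distinct eigenspaces conjugate under $\langle y\rangle$, so $s\le n$. In the symplectic case these are nondegenerate, as $\chi=\chi^{-1}$, and so $2s\le n$.

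Let $\chi$ be nonlinear. Either $\chi(1)=s-1$, and then $s$ is a Fermat prime with $s\le n+1$, or $n\ge\chi(1)\ge 3s-1\ge 2s$. Since $s\nmid|\Oo_k^+(2)|$, the extraspecial group $R/\ker\chi$ has minus type, and $\chi$ is of symplectic type. If $I$ is orthogonal, then $\chi$ therefore has even multiplicity in $V$, and $n\ge 2(s-1)\ge s$.
\end{proof}

\begin{Lemma}\label{AlgCl}
Let $X$ be a subgroup of a simple algebraic group $\mathbf H$ of classical type over $\overline{\mathbb F}_p$, and let $r\ne p$. If $r$ is odd, then $s$ divides the order of the Weyl group of~$\mathbf H$. If $r=2$, then the conclusion of Lemma~{\rm\ref{Iso}(2)} holds for the natural module of~$\mathbf H$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Basic}(2),(3), we may assume that $X$ lies in a finite linear, symplectic or orthogonal group of the same type over a field of order $q\equiv1\pmod r$. Apply Lemma~\ref{Iso}; for odd $r$ we have $d=1$ in the linear case and $d=2$ otherwise.
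\end{proof}

\subsection{Sylow tori}

\begin{Lemma}\label{Tori}
Let $S$ be of Lie type, but not a Suzuki or Ree group. Let $r\ne p$ be an odd prime divisor of $|S|$ with $(S,r)\ne({}^3D_4(q),3)$. Put $e=e(q,r)$, let $\T$ be a Sylow $\Phi_e$-torus of $\G$, and put $W_e=N_L(\T)/C_L(\T)$ and $Q=O_r(\T^F)$.
\begin{itemize}
\item[$(1)$] $|W_e|=\omega(S,r)$ and $|L|_r=|Q|\,|W_e|_r$.
\item[$(2)$] $Q\cong Y/\Phi_e(q)Y$ for a faithful $\Z_rW_e$-lattice $Y$, whose rank is the number of factors of $|L|$ divisible by~$r$.
\item[$(3)$] If a prime $s\ne r$ divides $\omega(S,r)$, then $r\to_S s$.
\item[$(4)$] If $X\le L$ and $R$ is conjugate to a subgroup of $Q$, then $s$ divides $\omega(S,r)$. This applies to every $X\le L$ if $r\nmid\omega(S,r)$.
\end{itemize}
\end{Lemma}

\begin{proof}
A factor of $|L|$ is divisible by $r$ exactly when, as a polynomial in $q$, it is divisible by $\Phi_e$. The number of these factors is the multiplicity of $\Phi_e$ in the order polynomial, and the product of their degrees is $|W_e|$; see \cite{BM,LSp} and \cite[Chapter~25]{MT}. The $r$-part of such a factor of degree $m$ is $\Phi_e(q)_r\,m_r$. This proves~(1).

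The group $W_e$ acts faithfully on the cocharacter lattice of $\T$, and $\T^F$ is the cokernel of $F-1$ on this lattice. As $e\mid r-1$, after tensoring with $\Z_r$ the lattice splits into eigenspaces of~$F$. They afford Galois conjugate representations of $W_e$, so each is faithful. On one of them, $Y$, the map $F-1$ is a unit times $\Phi_e(q)$, and on the others it is invertible. This proves~(2). The kernel of the action of $W_e$ on $Y/rY$ is an $r$-group, so (3) follows from Lemma~\ref{Basic}.

For (4), let $R\le Q$. Then $\T$ is a Sylow $\Phi_e$-torus of the connected reductive group $C_\G(R)^\circ$, and all such tori are conjugate under its $F$-fixed points~\cite{BM}. Hence
$$N_L(R)=C_L(R)\big(N_L(R)\cap N_L(\T)\big),$$
and $N_L(R)/C_L(R)$ is a section of~$W_e$. The last assertion follows from (1) and Sylow's theorem.
\end{proof}

\subsection{Some subgroups of exceptional groups}

\begin{Lemma}\label{LS}
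Let $\mathbf H$ be an adjoint simple algebraic group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ over $\overline{\mathbb F}_p$.
\begin{itemize}
\item[$(1)$] {\rm(\cite{Bor}, \cite[Theorem~1]{LS90}, \cite{CLSS})} A finite solvable subgroup of $\mathbf H$ lies either in a maximal closed subgroup of positive dimension or in one of the exotic local subgroups
\begin{gather*}
2^3.\SL_3(2)<G_2,\qquad 3^3.\SL_3(3)<F_4,\qquad 3^{3+3}.\SL_3(3)<E_6,\\
5^3.\SL_3(5)<E_8,\qquad 2^{5+10}.\SL_5(2)<E_8.
\end{gather*}
\item[$(2)$] {\rm(\cite[Corollary~2]{LS04})} Let $\mathbf M$ be a maximal closed subgroup of positive dimension. Every prime divisor of $|\mathbf M:\mathbf M^\circ|$ divides the order of the Weyl group of~$\mathbf H$. If $p$ is odd, the natural module of a classical simple factor of $\mathbf M^\circ$ has dimension at most $3$, $9$, $10$, $12$, $16$, respectively, and $16$ occurs only for the factor~$D_8$.
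\end{itemize}
\end{Lemma}

\begin{Lemma}[\cite{CLSS}, \cite{NW}]\label{Exotic}
For odd $q$ we have $2^3.\SL_3(2)\le G_2(q)$ and $2^{5+10}.\SL_5(2)\le E_8(q)$. If $3\nmid q$, then $3^3.\SL_3(3)\le F_4(q)$. If $q\equiv\pm1\pmod5$, then $5^3.\SL_3(5)\le E_8(q)$.
\end{Lemma}

In characteristic $2$, the last two subgroups lie in $\PSL_4(3)<F_4(2)$ and $\PSL_4(5)<E_8(4)$. In each case the special linear group acts faithfully on the displayed normal subgroup, modulo inner automorphisms.

\section{Proof of Theorem~\ref{Simple}}

We go through the families of simple groups. By Lemma~\ref{Basic}(3), a simple group may always be replaced by a central extension.

\subsection{Alternating groups}

\step{i}{If $X\le\Sym_n$, then $n\ge\min(r^k,rs)$.}

Take an orbit $\Omega$ of $X$ on which $R$ acts nontrivially. If $R$ is intransitive on $\Omega$, it has at least $s$ orbits there, each of length at least~$r$. If $R$ is transitive and $H$ is a point stabilizer, then $X=RH$. So $(H\cap R)\Phi(R)$ is a normal subgroup of $X$ properly contained in $R$. Hence $H\cap R\le\Phi(R)$ and $|\Omega|\ge r^k$.

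\step{ii}{The theorem holds for $S=\Alt_n$.}

The group $X/\Phi(X)$ acts faithfully on $r^k$ points, and $C_r\wr C_s$ acts faithfully on $rs$ points. So the bound in $(i)$ is attained in symmetric groups. For odd $s$, a Schmidt $(r,s)$-subgroup of $\Sym_n$ is generated by elements of odd order and lies in $\Alt_n$.

Let $s=2$. If $n\ge r+2$, an $r$-cycle is inverted by an even permutation. If $n\in\{r,r+1\}$, a Sylow $r$-subgroup $P$ has order $r$, and $|N_S(P):C_S(P)|=(r-1)/2$. This gives Condition~I.

\subsection{Groups of Lie type: the defining characteristic}

\step{iii}{The theorem holds if $S$ is of Lie type and $r=p$.}

By the Borel--Tits theorem, $N_S(R)$ lies in a proper parabolic subgroup. Conversely, $C_S(O_p(M))\le O_p(M)$ for every proper parabolic subgroup $M$ \cite[Section~3.1]{GLS}. So each nontrivial $s$-element of $M$ acts nontrivially on $O_p(M)$. This gives Condition~III.

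From now until subsection~\ref{spor}, we assume that $r\ne p$.

\subsection{Classical groups}

\step{iv}{The theorem holds if $S$ is classical and $r$ is odd.}

By Lemma~\ref{Tori}(3), it suffices to show that $r\to_S s$ implies $s\mid\omega(S,r)$. We may assume that $X$ lies in the isometry group of the natural $n$-dimensional module. Let $d$ be as in Lemma~\ref{Iso}.

If $S$ is orthogonal and $n=d$, then $\omega(S,r)=n/2$. This is prime to $r$, because $d\mid r-1$, and Lemma~\ref{Tori}(4) applies. Exclude this case.

If $s\mid d$, then $|L|$ has a factor of degree $d$ divisible by~$r$. If $s\nmid d$, then $ds\le n$ by Lemma~\ref{Iso}(1). So $|L|$ has a factor of degree $ds$ divisible by $r$, unless $S$ is orthogonal and $n=ds$. In that case $r$ divides the factor $q^{n/2}-\eta$, whose degree $(d/2)s$ is a multiple of~$s$.

\step{v}{The theorem holds if $S$ is classical and $r=2$.}

Condition~V is necessary by Lemma~\ref{Iso}(2).

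Conversely, let $s\le n$, and let $S$ be linear, unitary or orthogonal. The natural module has an $s$-dimensional subspace with a basis which, in the presence of a form, is orthogonal and consists of vectors of the same nonzero norm. The cyclic permutation of this basis acts nontrivially on the group of sign changes. The resulting Schmidt subgroup is generated by elements of odd order and determinant $1$, so it lies in $\SL_n^\eps(q)$ or $\Omega_n^\eta(q)$. If $S$ is symplectic and $2s\le n$, use $\Sp_2(q)\wr C_s$ in the same way.

Finally, let $s=2^j+1\le n+1$. The group $\Sp_{2^j}(p)$ contains $2^{1+2j}_-.\Omega^-_{2j}(2)$ \cite[\S4.6]{KL}, and $s$ divides $|\Omega^-_{2j}(2)|$. Since $\Sp_{2^j}(p)$ embeds in $\SL_n^\eps(q)$ and in $\Sp_n(q)$, we get $2\to_S s$.

\subsection{Exceptional groups other than the Suzuki and Ree groups}

\step{vi}{Let $X$ be a subgroup of an exceptional algebraic group $\mathbf H$, and suppose that $s$ does not divide the order of its Weyl group. Then $(r,s)$ occurs in the following table.}
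$$
\begin{array}{c|l}
G_2&(2,7)\\
F_4&(2,5),\ (2,7),\ (3,13)\\
E_6&(2,7),\ (3,13)\\
E_7&(2,11),\ (3,13)\\
E_8&(2,11),\ (2,13),\ (2,31),\ (3,13),\ (5,31)
\end{array}
$$

We may assume that $\mathbf H$ is adjoint, and we use induction on its dimension. Suppose that $X$ lies in an exotic local subgroup. Then $s$ is $7$, $13$ or $31$, and $r^k$ divides the order of that subgroup. This leaves $(2,7)$ in $G_2$, $(3,13)$ in $F_4$ and $E_6$, and $(2,31)$, $(5,31)$ in~$E_8$.

Otherwise $X\le\mathbf M$, with $\mathbf M$ as in Lemma~\ref{LS}(2). Then $y\in\mathbf M^\circ$, and so $X\le\mathbf M^\circ$. The group $R$ meets the unipotent radical trivially, and its image in the reductive quotient is not central. Hence the adjoint group $\mathbf K$ of some simple factor of $\mathbf M^\circ$ has a Schmidt $(r,s)$-subgroup. The Weyl group of $\mathbf K$ is a section of that of $\mathbf H$, so its order is prime to~$s$.

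If $\mathbf K$ is exceptional, induction applies. If $\mathbf K$ is classical, then $r=2$ by Lemma~\ref{AlgCl}. That lemma and Lemma~\ref{LS}(2) also give $s\le3$, $7$, $7$, $11$, $13$ in the five cases. This proves $(vi)$.

\step{vii}{The theorem holds if $S$ is exceptional and $r=2$.}

For $S\ne{}^3D_4(q)$, the primes in Condition~V are the odd prime divisors of $|W|$ together with those supplied by $(vi)$. So the condition is necessary.

Let $S={}^3D_4(q)$. Lemma~\ref{AlgCl} gives $s\le7$; suppose that $s=5$, so $k=4$. A Sylow $2$-subgroup of $S$ lies in $G_2(q)$ and has $2$-rank~$3$. Thus $R$ is nonabelian, and $X$ centralizes an involution. The centralizer of an involution is $(\SL_2(q)\circ\SL_2(q^3)).2$ \cite{Kl1}. It has no Schmidt $(2,5)$-subgroup by Lemma~\ref{Iso}(2), a contradiction.

Sufficiency follows from $(v)$ and Lemma~\ref{Exotic}. Indeed, ${}^3D_4(q)$ contains $G_2(q)$; the groups $F_4(q)$ and $E_6^\eps(q)$ have a section $\Omega_9(q)$; and $E_7(q)$ and $E_8(q)$ have sections $\mathrm P\Omega_{12}^+(q)$ and $\mathrm P\Omega_{16}^+(q)$, respectively.

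\medskip
For odd $r$, two cases require a separate argument.

\step{viii}{If $S=E_8(q)$ and $e(q,5)=4$, then $(5,7)$ and $(5,31)$ are not arcs of $\Gamma(S)$.}

In the notation of Lemma~\ref{Tori}, $|W_e|=8\cdot12\cdot20\cdot24$ and $Y$ has rank~$4$. So $Q$ has rank $4$ and index $5$ in a Sylow $5$-subgroup~$P$. In particular, $P$ has no elementary abelian section of rank $e(5,7)=6$. This excludes $(5,7)$.

Let $s=31$. Then $k=3$, so $R$ is elementary abelian of rank $3$, and we may assume that $R\le P$. An element of order $5$ in $W_e$ makes $Y$ a free $\Z_5[\zeta_5]$-module of rank one. Its fixed space on $Y/5Y\cong\Omega_1(Q)$ therefore has dimension~$1$. It follows that an elementary abelian subgroup of $P$ not contained in $Q$ has rank at most~$2$. So $R\le Q$, contrary to Lemma~\ref{Tori}(4).

\step{ix}{If $S=E_6^\eps(q)$ and $3\mid q+\eps$, then $(3,5)$ is not an arc of $\Gamma(S)$.}

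Suppose that $X\le L$ is a Schmidt $(3,5)$-group, so $k=4$. Here $Z(L)=1$, and $W_e\cong W(F_4)\cong\Oo_4^+(3)$ acts on $Y/3Y\cong\Omega_1(Q)$ as on its natural module. A Sylow $3$-subgroup of $W_e$ has order~$9$. Its fixed space has dimension $1$, and each of its nontrivial elements has a fixed space of dimension~$2$. Hence every elementary abelian $3$-subgroup of rank $4$ in $L$ is conjugate into~$Q$. Since $5\nmid|W(F_4)|$, Lemma~\ref{Tori}(4) shows that $R$ is nonabelian.

Thus $X$ centralizes an element $z\in L$ of order~$3$. The group $C_\G(z)$ is a proper connected reductive $F$-stable subgroup of maximal rank, so its simple factors have types $A_i$ with $i\le5$, $D_4$ or~$D_5$. The image of $R$ in the adjoint group of some factor $\mathbf K$ is nontrivial. By Lemma~\ref{AlgCl}, $\mathbf K$ has type $A_4$, $A_5$ or $D_5$. Its rank exceeds $3$, so it is $F$-stable.

Let $\mathbf K^F$ have type $A_4^\eta(q)$, $A_5^\eta(q)$ or $D_5^\eta(q)$. By Lemma~\ref{Basic}(2), the corresponding isometry group has a Schmidt $(3,5)$-subgroup. Apply Lemma~\ref{Iso}(1), where $d\le2$. In type $A$ we get $d=1$, and in type $D$ we get $3\mid q^5-\eta$. In both cases $q\equiv\eta\pmod 3$, so $\eta=-\eps$ and $q^5+\eps$ divides~$|L|$. By Zsigmondy's theorem, $q^5+\eps$ has a prime divisor $t$ with $e(q,t)=10$ if $\eps=+$, and $e(q,t)=5$ if $\eps=-$. Such a prime divides none of the factors of $|L|$, a contradiction.

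\step{x}{The theorem holds if $S$ is exceptional and $r$ is odd.}

Let $(S,r)=({}^3D_4(q),3)$. Then $s=2$ by Lemma~\ref{AlgCl}, and this arc occurs in the section $\PSL_2(q^3)$. Exclude this case.

Condition~IV is sufficient by Lemmas~\ref{Tori}(3) and~\ref{Exotic}, since $F_4(q)$ is a section of $E_6^\eps(q)$, $E_7(q)$ and $E_8(q)$.

Conversely, let $r\to_S s$. By Lemma~\ref{Tori}(4), we may assume that $r\mid\omega(S,r)$. Then $S\ne{}^3D_4(q)$ and $r\in\{3,5,7\}$. The list of degrees leaves three possibilities.
\begin{itemize}
\item[(a)] $\omega(S,r)=|W|$ and $q\equiv\pm1\pmod r$.
\item[(b)] $S=E_6^\eps(q)$, $r=3$ and $3\mid q+\eps$. Here $\omega(S,r)=2^7\cdot3^2$.
\item[(c)] $S=E_8(q)$, $r=5$ and $e(q,5)=4$. Here $\omega(S,r)=2^{10}\cdot3^2\cdot5$.
\end{itemize}
Condition~IV follows from $(vi)$ in case (a), from $(vi)$ and $(ix)$ in case (b), and from $(vi)$ and $(viii)$ in case~(c).

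\subsection{Suzuki and Ree groups}

\step{xi}{The theorem holds if $S$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$.}

Unless $(S,r)=({}^2F_4(q),3)$, a Sylow $r$-subgroup $P$ is abelian. For $R\le P$, the Frattini argument in $C_S(R)$ shows that $N_S(R)/C_S(R)$ is a section of $N_S(P)/C_S(P)$. So $r\to_S s$ exactly when $s$ divides $|N_S(P):C_S(P)|$. By \cite{Suz,Kl2,Mal}, this index is as follows.
\begin{itemize}
\item In ${}^2B_2(q)$ it is $2$ or $4$.
\item In ${}^2G_2(q)$ it is $21$ for $r=2$, it is $2$ for odd $r\mid q-1$, and it is $6$ otherwise.
\item In ${}^2F_4(q)$ it is $16$ for $r\mid q-1$, and it is $6$, $12$, $48$ or $96$ otherwise.
\end{itemize}

A Sylow $3$-subgroup of ${}^2F_4(q)$ lies in $\SU_3(q)$. It has $3$-rank $2$ and has an abelian subgroup of index~$3$. Hence $k\le3$, and $k=3$ is impossible, since $R$ would then be elementary abelian of rank~$3$. So $s$ divides $3^2-1$, that is, $s=2$. This arc occurs in $\SU_3(q)$. We obtain Condition~VI.

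\subsection{Sporadic groups and the Tits group}\label{spor}

\step{xii}{The theorem holds if $S$ is sporadic.}

This is an inspection of published tables. Suppose that a Sylow $r$-subgroup $P$ has order~$r$. Then $|N_S(P):C_S(P)|$ equals $r-1$ divided by the number of classes of elements of order $r$, and the latter is read from~\cite{Atlas}.

Suppose that $r^2$ divides $|S|$. The graph $\Gamma(S)$ is the union of the graphs of the maximal subgroups $M$ of $S$, which are listed in \cite{Atlas,Wil,DLP}. The lists show that the arcs $(r,2)$ for $r\ne2$ and $(r,3)$ for $r\ne3$ are all present, with one exception, namely $(5,3)$ in~$HS$. The maximal subgroups of $HS$ of order divisible by $25$ are $\PSU_3(5){:}2$ and $5{:}4\times\Alt_5$, and neither has this arc.

Let $s\ge5$. In each $M$, the $s$-elements induce inner automorphisms on all nonabelian chief factors. The only exception is $\PSL_2(32){:}5<J_4$; it contributes nothing new, since $(2,5)$ and $(11,5)$ occur elsewhere and $3^4\nmid|J_4|$. By Lemma~\ref{Basic}(4), $r\to_M s$ holds exactly when an $s$-element acts nontrivially on a chief factor of $M$ that is an $r$-group, or when the arc occurs in a composition factor of~$M$. Taking the sporadic groups in increasing order and using $(ii)$--$(xi)$, we obtain the table in Condition~II. Its last column gives subgroups that account for all the arcs with $r^2\mid|S|$ and $s\ge5$.

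\medskip
Theorem~\ref{Simple} now follows from the classification of finite simple groups. \qed

\section{Proofs of Theorems~\ref{Almost} and~\ref{Main} and of the corollaries}

\subsection{Proof of Theorem~\ref{Almost}}

A Schmidt $(t,u)$-subgroup of $A$ with $u\ne s$ is generated by $u$-elements and so lies in~$S$. Thus every new arc ends at~$s$. Fix $r\in\pi(S)\setminus\{s\}$ such that $(r,s)$ is not an arc of $\Gamma(S)$, and let $P$ be a Sylow $r$-subgroup of~$S$. We must show that $(r,s)$ is not an arc of $\Gamma(A)$ exactly when Condition~VII holds.

We first observe that
\begin{equation}\label{cent}
(r,s)\text{ is not an arc of }\Gamma(A)\iff A=S\,C_A(P).
\end{equation}
If the arc is absent, then a Sylow $s$-subgroup of $N_A(P)$ centralizes $P$, and it covers $A/S$ by the Frattini argument. Conversely, if $A=S\,C_A(P)$, then $N_A(R)=N_S(R)C_A(R)$ for all $R\le P$.

\medskip
\noindent{\it Alternating and sporadic groups.} Here $s=2$. In $\Sym_n$ every $r$-cycle is inverted, and in $\Alt_6$ all arcs $(r,2)$ are already present. For sporadic $S$ with $\Out(S)\ne1$, Condition~II leaves the pairs
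\begin{gather*}
(M_{12},11),\ (M_{22},7),\ (M_{22},11),\ (J_3,19),\ (HS,11),\ (McL,7),\\
(McL,11),\ (O'N,31),\ (Fi_{22},11),\ (Fi_{24}',23),\ (HN,19).
\end{gather*}
In each of them $|P|=r$. By \cite{Atlas}, the elements of order $r$ become real in $S.2$, except in the three cases of Condition~VII(1).

\medskip
\noindent{\it Groups of Lie type.} If $r=p$, then $C_{\Aut(S)}(P)\le P$ \cite[Corollary~3.1.4]{GLS}, and the arc is present by~\eqref{cent}.

Let $r\ne p$. Let $O\le\Out(S)$ be the group of outer diagonal automorphisms, and let $O_s$ be its Sylow $s$-subgroup. Let $D$ be the image of $C_{\Aut(S)}(P)$ in $\Out(S)$. By the Frattini argument, $D$ is normal in $\Out(S)$. In view of \eqref{cent}, we have to decide when $A/S\le D$.

\step{i}{$O_s\le D$.}

Assume that $O_s\ne1$. Then either $s=2$, or $S=\PSL_n^\eps(q)$ with $s\mid n$, or $S=E_6^\eps(q)$ with $s=3$. If $r=2$, then Condition~V gives $2\to_S s$, contrary to our choice of~$r$. So $r$ is odd, and $s\nmid\omega(S,r)$.

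Let $S=\PSL_n^\eps(q)$, and put $d=e(\eps q,r)$ and $w=\lfloor n/d\rfloor$. Then $s\nmid w$, since otherwise $s$ would divide the degree~$dw$. A Sylow $r$-subgroup of $\GL_n^\eps(q)$ lies in $C\wr\Sym_w$, where $C$ is a cyclic maximal torus of $\GL_d^\eps(q)$ of order $q^d-\eps^d$. It is centralized by the elements $(c,\dots,c)$ with $c\in C$, whose determinants are $(\det c)^w$. The determinant maps $C$ onto $\GL_1^\eps(q)$, and $(i)$ follows.

In the other types, $\omega(S,r)$ is odd, or $S=E_6^\eps(q)$ and $\omega(S,r)$ is prime to~$3$. The list of degrees shows that then $r\nmid\omega(S,r)$. By Lemma~\ref{Tori}(1), $P$ lies in an $F$-stable maximal torus of the adjoint group. The $F$-fixed points of that torus centralize $P$ and cover~$O$. This proves~$(i)$.

\medskip
By \cite[Section~2.5]{GLS}, $A$ is generated by $S$ and an element $\delta\alpha$, where $\delta$ is inner-diagonal and one of the following holds.
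\begin{itemize}
\item[(a)] $\alpha=1$.
\item[(b)] $\alpha$ is a field or graph-field automorphism of order $s$, induced by a Steinberg endomorphism $F_0$ with $F_0^s=F$.
\item[(c)] $\alpha$ is induced by a graph automorphism of $\G$ of order $s\in\{2,3\}$.
\end{itemize}
In case (a) we have $A/S\le O_s\le D$, in agreement with Condition~VII(2). For the other two cases we need the following observation. Let $\widehat P$ be the Sylow $r$-subgroup of the preimage of $P$ in~$L$.

\step{ii}{If $A/S\le D$, then some $s$-element $\beta$ of the coset $S\delta\alpha$ centralizes $\widehat P$.}

Some $s$-element $\beta$ of this coset centralizes~$P$. Since $L$ is perfect, transfer gives $\widehat P\cap Z(L)\le\widehat P'$. So $\beta$ acts trivially on $\widehat P/\Phi(\widehat P)$, and hence on~$\widehat P$.

\step{iii}{In case {\rm(b)}, $A/S\le D$ if and only if $r\nmid|L:\G^{F_0}|$.}

If $r\nmid|L:\G^{F_0}|$, then $\alpha$ centralizes a Sylow $r$-subgroup, so $O_s\langle\alpha\rangle\le D$. By Sylow's theorem in $O\langle\alpha\rangle$, the group $A/S$ is conjugate into $O_s\langle\alpha\rangle$. Hence $A/S\le D$.

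Conversely, take $\beta$ as in $(ii)$. It is induced by the composite $F_1$ of $F_0$ with an inner automorphism of~$\G$. Then $\widehat P\le\G^{F_1}$, and $\G^{F_1}\cong\G^{F_0}$ by the Lang--Steinberg theorem.

\step{iv}{In case {\rm(c)}, $A/S\nleq D$.}

Suppose otherwise. By $(ii)$, every $x\in\widehat P$ is conjugate in $\G$ to its image under~$\alpha$.

Let $s=2$. Then $\omega(S,r)$ is odd, so $\G$ has type $A_{n-1}$, $E_6$, or $D_m$ with $m$ odd. In these types $\alpha$ maps each semisimple element to a conjugate of its inverse. Take $x\in\widehat P$ of order~$r$. It is conjugate to $x^{-1}$ in $\G$, and hence in $L$, because $C_\G(x)$ is connected. Thus $r\to_S2$, a contradiction.

Let $s=3$, so $\G$ has type $D_4$. Every $x\in\widehat P$ has the same eigenvalues on the three $8$-dimensional modules of~$\G$. Since $(r,3)$ is not an arc of $\Gamma(S)$, the prime $r$ is odd and does not divide $q^6-1$.

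If $S=D_4(q)$, then $e(q,r)=4$. Choose $x\in\widehat P$ of order $r$ with eigenvalues $\lambda^{\pm1},\lambda^{\pm q},1,1,1,1$ on the natural module. Its eigenvalues on the half-spin modules are $\lambda^{(\pm1\pm q)/2}$, with exponents read modulo~$r$. None of them equals $1$, a contradiction.

If $S={}^3D_4(q)$, then $e(q,r)=12$. Take $x\in\widehat P$ of order~$r$. Since $F(x)=x$, the multiset of its $8$ eigenvalues is invariant under $\lambda\mapsto\lambda^q$. But this map has orbits of length $12$ on the nontrivial $r$th roots of unity, again a contradiction.

\medskip
This completes the proof of Theorem~\ref{Almost}. \qed

\subsection{Proof of Theorem~\ref{Main}}

Part (3) is Theorems~\ref{Simple} and~\ref{Almost}. For the other parts we use three standard facts from \cite[Chapter~IV]{DH}.
\begin{itemize}
\item A local formation $\F$ is saturated. So, by Lemma~\ref{Sch}, it contains either all Schmidt $(r,s)$-groups or none of them.
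\item It has a canonical definition $\F=\LF(h)$, where $h(r)\subseteq\F$ and $h(r)$ contains every extension of an $r$-group by a member of $h(r)$. If $G\in\F$ and $r\in\pi(G)$, then $G/O_{r',r}(G)\in h(r)$.
\item If a group in a formation has a central chief factor of order $s$, then the formation contains~$C_s$.
\end{itemize}

\begin{Lemma}\label{Crit}
A local formation $\F$ with graph $\Gamma$ has the Shemetkov property if and only if $\Hh(\Gamma)\subseteq\F$.
\end{Lemma}

\begin{proof}
A group lies in $\Hh(\Gamma)$ exactly when its subgroups of prime order and its Schmidt subgroups belong to~$\F$. A group outside $\F$ contains a minimal non-$\F$-subgroup. If $\F$ has the Shemetkov property, such a group is therefore outside $\Hh(\Gamma)$. Conversely, let $\Hh(\Gamma)\subseteq\F$ and let $G$ be a minimal non-$\F$-group. Then $G$ has a subgroup of prime order or a Schmidt subgroup outside $\F$, and this subgroup must be~$G$.
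\end{proof}

\begin{Lemma}\label{AB}
A graph $\Gamma$ satisfies {\rm(B)} if and only if $\A_r(\Gamma)\subseteq\B_r(\Gamma)$ for all $r\in\pi(\Gamma)$. If it satisfies both {\rm(A)} and {\rm(B)}, then $\A_r(\Gamma)$ consists of $\Gamma_r$-groups.
\end{Lemma}

\begin{proof}
A group $A$ as in (B) lies in $\A_r(\Gamma)$ for every $r\in\pi(S)$, and it has a central chief factor of order~$s$. So the inclusions imply~(B).

Assume (B). Let $G\in\Hh(\Gamma)$ have a unique minimal normal subgroup $N=S_1\times\dots\times S_n$, where the $S_i$ are nonabelian simple groups of order divisible by~$r$. For both remaining assertions it suffices to show that $G/N$ is a $\Gamma_r$-group.

Let $s\ne r$ divide $|G/N|$, and let $P$ be a Sylow $r$-subgroup of~$N$. By the Frattini argument there is an $s$-element $g\in N_G(P)\setminus N$. If $g$ moves some $S_i$, then it does not centralize $P$, so $r\to_G s$. Otherwise, as $C_G(N)=1$, it induces an outer automorphism on some~$S_i$. Then $G$ has an almost simple section whose socle $S_i$ has index $s$, and $s\in\Gamma_r$ by Lemma~\ref{Basic}(2) and~(B).
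\end{proof}

\noindent{\it Proof of part $(1)$.} Let $f$ be as in the statement. The graph of $\LF(f)$ is $\Gamma$, because for $r\in\pi(\Gamma)$ we have $C_s\in f(r)$ exactly when $s\in\Gamma_r$.

Let $G\in\Hh(\Gamma)$, let $V$ be a chief factor of $G$, and let $r$ divide~$|V|$. The group $G/C_G(V)$ lies in $\Hh(\Gamma)$ by Lemma~\ref{Basic}(2). If $V$ is abelian, it is a $\Gamma_r$-group by Lemma~\ref{Basic}(1),(2). If $V$ is nonabelian, it has a unique minimal normal subgroup, isomorphic to~$V$. In both cases $G/C_G(V)\in\A_r(\Gamma)\subseteq f(r)$. Hence $\Hh(\Gamma)\subseteq\LF(f)$, and $\LF(f)$ has the Shemetkov property by Lemma~\ref{Crit}. If (B) holds, such functions exist by Lemma~\ref{AB}; for example, $f(r)=\B_r(\Gamma)$.

Conversely, let $\F=\LF(h)$ have the Shemetkov property and graph $\Gamma$, where $h$ is canonical. Then $h(r)=\varnothing$ for $r\notin\pi(\Gamma)$, and $\Hh(\Gamma)\subseteq\F$. Let $r\in\pi(\Gamma)$.

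If a group in $h(r)$ has a central chief factor of order $s\ne r$, then $C_s\in h(r)$. So the Schmidt $(r,s)$-groups with trivial Frattini subgroup lie in $h(r)\subseteq\F$, and $s\in\Gamma_r$. Thus $h(r)\subseteq\B_r(\Gamma)$.

Now let $G\in\A_r(\Gamma)$. If $G$ has a unique minimal normal subgroup $N$, which is nonabelian of order divisible by $r$, then $G\cong G/C_G(N)\in h(r)$. If $G$ is a $\Gamma_r$-group, consider the regular wreath product $E=C_r\wr G$. A Schmidt $(t,u)$-subgroup of $E$ with $t\ne r$ maps onto a Schmidt $(t,u)$-subgroup of $G$, and for $t=r$ we have $u\in\pi(G)\subseteq\Gamma_r$. So $E\in\Hh(\Gamma)\subseteq\F$. Since $O_{r'}(E)=1$, we get $E\in h(r)$, and hence $G\in h(r)$.

Therefore $\A_r(\Gamma)\subseteq h(r)\subseteq\B_r(\Gamma)$, and (B) holds by Lemma~\ref{AB}.

\medskip
\noindent{\it Proof of part $(2)$.} Let $\Gamma$ satisfy (A) and (B). By Lemma~\ref{AB}, in part (1) we may take $f(r)$ to be the class of all $\Gamma_r$-groups. Then $\LF(f)=\F(\Gamma)$. This formation is hereditary, has the Shemetkov property, and has graph~$\Gamma$.

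Conversely, let $\F=\LF(h)$ be hereditary, with the Shemetkov property and graph~$\Gamma$. Then (B) holds by part~(1). Heredity gives $\F\subseteq\Hh(\Gamma)$, so $\F=\Hh(\Gamma)$ by Lemma~\ref{Crit}. In particular, $\F$ is determined by~$\Gamma$.

If $S\in\Hh(\Gamma)$ is nonabelian simple and $r\in\pi(S)$, then $S\in h(r)$. Hence $C_r\wr S\in h(r)\subseteq\Hh(\Gamma)$. This wreath product has the arc $(r,s)$ for every $s\in\pi(S)\setminus\{r\}$. So (A) holds, and $\F=\F(\Gamma)$ by uniqueness. \qed

\subsection{Proof of Corollary~\ref{Hered}}

By Theorem~\ref{Simple}, statement (a) is condition~(A). Given (A), condition (B) is automatic when $s\in\pi(S)$. If $s\notin\pi(S)$, then $S$ is of Lie type with universal group $L(q_0^s)$, and we are in case (b) of the proof of Theorem~\ref{Almost}, with a field automorphism. By that theorem, the new arcs of $\Gamma(A)$ are the pairs $(r,s)$ with $r$ dividing $|L(q_0^s)|/|L(q_0)|$; note that $p$ is one of these primes. So (B) becomes statement~(b). \qed

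\subsection{Proof of Corollary~\ref{Frob}}

Let $\Gamma$ have all primes as vertices, and all possible arcs except those from $\pi$ to~$\pi'$. Then $\F(\Gamma)$ is the class of groups with a normal Hall $\pi'$-subgroup, and $(i)$ says that $\Hh(\Gamma)\subseteq\F(\Gamma)$.

Condition (A) says that each nonabelian simple group in $\Hh(\Gamma)$ is a $\pi$-group or a $\pi'$-group. So $(i)$ implies~(A). Conversely, (A) implies statement (b) of Corollary~\ref{Hered}: if $S$ is a $\pi'$-group there is nothing to check, and if it is a $\pi$-group, then $s\in\Gamma_p=\pi$. Hence (A) implies $(i)$, by Theorem~\ref{Main}(2) and Lemma~\ref{Crit}. It remains to compare (A) with $(ii)$.

Let $2\notin\pi$. By Theorem~\ref{Simple}, every odd vertex $r$ of $\Gamma(S)$ has an arc to a smaller prime, with one possible exception. Indeed, in Condition~IV either $r\mid q^2-1$, or $e=e(q,r)>2$ and $\omega(S,r)$ has a common divisor with $e$, which divides $r-1$. The other conditions are checked directly. The exception is $r=p$ in $\PSL_2(q)$ with $q\equiv3\pmod4$, where $p\to_S t\to_S2$ for any odd prime $t\mid q-1$. Thus every vertex is joined to $2$ by a directed path. So every nonabelian simple group in $\Hh(\Gamma)$ is a $\pi'$-group, and (A) holds.

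Let $2,3\in\pi$. If $\pi$ contains all primes, then (A) is trivial. Otherwise choose a prime $t\notin\pi$. Every arc of $\Gamma(\PSL_2(t))$ that does not start at $t$ ends at $2$ or $3$, so (A) fails.

Finally, let $2\in\pi$ and $3\notin\pi$. If $\pi(2^f-1)\subseteq\pi$ for an odd prime $f$, then $\PSL_2(2^f)\in\Hh(\Gamma)$, and (A) fails. Conversely, suppose that $\Hh(\Gamma)$ contains a nonabelian simple group~$S$. Then $(2,3)$ is not an arc of $\Gamma(S)$. By Theorem~\ref{Simple}, $S$ is $\PSL_2(q)$, $\PSU_3(q)$ or ${}^2B_2(q)$ with $q=2^m>2$, and $\pi(q-1)\subseteq\pi$. As $3\notin\pi$, the number $m$ is odd, and $\pi(2^f-1)\subseteq\pi$ for any prime $f\mid m$. \qed

\section*{Appendix}

In Conditions I--VI, $S$ is a nonabelian simple group, and $r,s$ are distinct prime divisors of~$|S|$. A group that belongs to several families may be taken in any one of them.

\medskip
\noindent{\bf Condition I.} $S=\Alt_n$, and one of the following holds.
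\begin{itemize}
\item[$(1)$] $s$ is odd and $\min(r^{e(r,s)},\,rs)\le n$.
\item[$(2)$] $s=2$, and either $r\equiv1\pmod4$ or $n\ge r+2$.
\end{itemize}

\noindent{\bf Condition II.} $S$ is a sporadic group or the Tits group, and either $(r,s)$ is one of $(2,3)$, $(3,2)$, $(5,2)$, or it appears in the table below. An entry $r{:}\,s_1,s_2,\dots$ stands for the arcs $(r,s_1),(r,s_2),\dots$. The last column is explained in subsection~\ref{spor} and uses the names of~\cite{Atlas}.

{\small
\begin{longtable}{|l|>{\raggedright\arraybackslash}p{7.3cm}|>{\raggedright\arraybackslash}p{5.4cm}|}
\hline
$S$ & Further arcs & Subgroups\\ \hline\hline\endhead
$M_{11},M_{12}$ & 11:\,5 & \\ \hline
$M_{22}$ & 2:\,5,7; \ 7:\,3; \ 11:\,5 & $2^4{:}A_6$, $2^3{:}L_3(2)$\\ \hline
$M_{23}$ & 2:\,5,7; \ 7:\,3; \ 11:\,5; \ 23:\,11 & $M_{22}$\\ \hline
$M_{24}$ & 2:\,5,7; \ 7:\,3; \ 11:\,2,5; \ 23:\,11 & $M_{22}$\\ \hline
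$J_1$ & 2:\,7; \ 7:\,2,3; \ 11:\,2,5; \ 19:\,2,3 & $2^3{:}7{:}3$\\ \hline
$J_2$ & 2:\,5; \ 5:\,3; \ 7:\,2,3 & $2^{1+4}{:}A_5$\\ \hline
$J_3$ & 2:\,5; \ 17:\,2; \ 19:\,3 & $2^{1+4}{:}A_5$\\ \hline
$J_4$ & 2:\,5,7,11,23,31; \ 7:\,3; \ 11:\,2,3,5; \ 23:\,2,11; \ 29:\,2,7; \ 31:\,2,5; \ 37:\,2,3; \ 43:\,2,7 & $2^{11}{:}M_{24}$, $2^{10}{:}L_5(2)$, $11^{1+2}{:}(5\times2S_4)$\\ \hline
$HS$ & 2:\,5,7; \ 7:\,2,3; \ 11:\,5 & $M_{22}$\\ \hline
$McL$ & 2:\,5,7; \ 3:\,5; \ 5:\,3; \ 7:\,3; \ 11:\,5 & $M_{22}$, $3^4{:}M_{10}$\\ \hline
$Co_3$ & 2:\,5,7; \ 3:\,5,11; \ 5:\,3; \ 7:\,2,3; \ 11:\,5; \ 23:\,11 & $M_{22}$, $3^5{:}(2\times M_{11})$\\ \hline
$Co_2$ & 2:\,5,7,11; \ 3:\,5; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 23:\,11 & $2^{10}{:}M_{22}{:}2$, $McL$\\ \hline
$Co_1$ & 2:\,5,7,11,23; \ 3:\,5,11; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 13:\,2,3; \ 23:\,11 & $2^{11}{:}M_{24}$, $3^6{:}2M_{12}$\\ \hline
$Suz$ & 2:\,5; \ 3:\,5,11; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 13:\,2,3 & $2^{1+6}.U_4(2)$, $3^5{:}M_{11}$\\ \hline
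$He$ & 2:\,5,7; \ 5:\,3; \ 7:\,2,3; \ 17:\,2 & $2^6{:}3.S_6$, $2^{1+6}.L_3(2)$\\ \hline
$Ru$ & 2:\,5,7; \ 5:\,3; \ 7:\,2,3; \ 13:\,2,3; \ 29:\,2,7 & $2^{1+4+6}.S_5$, $2^{3+8}{:}L_3(2)$\\ \hline
$O'N$ & 2:\,5,7; \ 3:\,5; \ 7:\,2,3; \ 11:\,2,5; \ 19:\,2,3; \ 31:\,3,5 & $4.L_3(4)$, $J_1$, $3^4{:}2^{1+4}.D_{10}$\\ \hline
$Fi_{22}$ & 2:\,5,7,11; \ 3:\,5,13; \ 5:\,3; \ 7:\,2,3; \ 11:\,5; \ 13:\,2,3 & $2^{10}{:}M_{22}$, $O_7(3)$\\ \hline
$Fi_{23}$ & 2:\,5,7,11,23; \ 3:\,5,13; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 13:\,2,3; \ 17:\,2; \ 23:\,11 & $2^{11}.M_{23}$, $O_7(3)$\\ \hline
$Fi_{24}'$ & 2:\,5,7,11,17,23; \ 3:\,5,7,11,13; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 13:\,2,3; \ 17:\,2; \ 23:\,11; \ 29:\,2,7 & $2^{11}.M_{24}$, $O_{10}^-(2)$, $3^7.O_7(3)$, $3^{1+10}{:}U_5(2){:}2$\\ \hline
$HN$ & 2:\,5,7; \ 3:\,5; \ 5:\,3; \ 7:\,2,3; \ 11:\,2,5; \ 19:\,3 & $A_{12}$, $3^{1+4}{:}4.A_5$\\ \hline
$Ly$ & 2:\,5,7; \ 3:\,5,11; \ 5:\,3,31; \ 7:\,2,3; \ 11:\,5; \ 31:\,2,3; \ 37:\,2,3; \ 67:\,2,11 & $3.McL$, $3^5{:}(2\times M_{11})$, $5^3.L_3(5)$\\ \hline
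$Th$ & 2:\,5,7,31; \ 3:\,5; \ 5:\,3; \ 7:\,2,3; \ 13:\,2,3; \ 19:\,2,3; \ 31:\,3,5 & $2^5.L_5(2)$, $3^5{:}2.S_6$\\ \hline
$B$ & 2:\,5,7,11,17,23,31; \ 3:\,5,13; \ 5:\,3,31; \ 7:\,2,3; \ 11:\,2,5; \ 13:\,2,3; \ 17:\,2; \ 19:\,2,3; \ 23:\,11; \ 31:\,3,5; \ 47:\,23 & $Fi_{23}$, $Th$, $2^{9+16}.S_8(2)$, $5^3.L_3(5)$\\ \hline
$M$ & 2:\,5,7,11,13,17,23,31; \ 3:\,5,7,11,13,41; \ 5:\,3,7,13,31; \ 7:\,2,3,5; \ 11:\,2,3,5; \ 13:\,2,3,7; \ 17:\,2; \ 19:\,2,3; \ 23:\,11; \ 29:\,2,7; \ 31:\,3,5; \ 41:\,2,5; \ 47:\,23; \ 59:\,29; \ 71:\,5,7 & $2.B$, $2^{1+24}.Co_1$, $3^{1+12}.2Suz.2$, $3^8.O_8^-(3).2$, $5^{1+6}{:}2J_2{:}4$, $5^4{:}(3\times2L_2(25)){:}2$, $7^{1+4}{:}(3\times2S_7)$, $11^2{:}(5\times2A_5)$, $13^2{:}4L_2(13).2$\\ \hline
${}^2F_4(2)'$ & 2:\,5; \ 5:\,3; \ 13:\,2,3 & $2.[2^8].5.4$\\ \hline
\end{longtable}}

In Conditions III--VI, $S$ is of Lie type over a field of order $q$ and characteristic~$p$.

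\medskip
\noindent{\bf Condition III.} $r=p$, and $s$ divides the order of a proper parabolic subgroup of~$S$.

\medskip
If $S$ is not a Suzuki or Ree group, then $|L|$ is a power of $q$ times the product of the {\it factors} listed below. The {\it degree} of $q^i\pm1$ is $i$, and the degree of $q^8+q^4+1$ is defined to be~$4$. We denote by $\omega(S,r)$ the product of the degrees of the factors that are divisible by~$r$.
$$
\begin{array}{c|l}
\PSL_n^\eps(q)& q^i-\eps^i,\quad 2\le i\le n\\
\PSp_{2m}(q),\ \Omega_{2m+1}(q)& q^{2i}-1,\quad 1\le i\le m\\
\mathrm P\Omega_{2m}^\eta(q)& q^m-\eta\ \text{ and }\ q^{2i}-1,\quad 1\le i\le m-1\\
G_2(q)& q^2-1,\quad q^6-1\\
{}^3D_4(q)& q^2-1,\quad q^6-1,\quad q^8+q^4+1\\
F_4(q)& q^i-1,\quad i=2,6,8,12\\
E_6^\eps(q)& q^i-\eps^i,\quad i=2,5,6,8,9,12\\
E_7(q)& q^i-1,\quad i=2,6,8,10,12,14,18\\
E_8(q)& q^i-1,\quad i=2,8,12,14,18,20,24,30
\end{array}
$$

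\noindent{\bf Condition IV.} $S$ is not a Suzuki or Ree group, $r\ne2,p$, and one of the following holds.
\begin{itemize}
\item[$(1)$] $s$ divides $\omega(S,r)$.
\item[$(2)$] $(r,s)=(3,13)$, and $S$ is $F_4(q)$, $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$.
\item[$(3)$] $(r,s)=(5,31)$, $S=E_8(q)$, and $q\equiv\pm1\pmod5$.
\end{itemize}

\noindent{\bf Condition V.} $r=2\ne p$, and one of the following holds.
\begin{itemize}
\item[$(1)$] $S=\PSL_n^\eps(q)$, and either $s\le n$ or $s=n+1$ is a Fermat prime.
\item[$(2)$] $S=\PSp_n(q)$, and either $s\le n/2$ or $s$ is a Fermat prime with $s\le n+1$.
\item[$(3)$] $S=\mathrm P\Omega_n^\eta(q)$ with $n\ge7$, and $s\le n$.
\item[$(4)$] $S$ is $G_2(q)$ or ${}^3D_4(q)$, and $s\in\{3,7\}$.
\item[$(5)$] $S$ is $F_4(q)$ or $E_6^\eps(q)$, and $s\in\{3,5,7\}$.
\item[$(6)$] $S=E_7(q)$ and $s\in\{3,5,7,11\}$.
\item[$(7)$] $S=E_8(q)$ and $s\in\{3,5,7,11,13,31\}$.
\end{itemize}

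\noindent{\bf Condition VI.} $S$ is a Suzuki or Ree group, $r\ne p$, and one of the following holds.
\begin{itemize}
\item[$(1)$] $s=2$.
\item[$(2)$] $S$ is ${}^2G_2(q)$ or ${}^2F_4(q)$, $s=3$, and $r\nmid q-1$.
\item[$(3)$] $S={}^2G_2(q)$, $r=2$, and $s\in\{3,7\}$.
\end{itemize}

In the last condition, $A$ is an almost simple group whose socle $S$ has prime index $s$, and $r\in\pi(S)\setminus\{s\}$. As in \cite{GLS}, an automorphism of order $2$ of a twisted group of type $A$, $D$ or $E_6$, or of order $3$ of ${}^3D_4(q)$, that is induced by a field map counts as a graph automorphism.

\medskip
\noindent{\bf Condition VII.} One of the following holds.
\begin{itemize}
\item[$(1)$] $(A,r)$ is $(M_{22}.2,\,7)$, $(McL.2,\,11)$ or $(Fi_{24},\,23)$.
\item[$(2)$] $S$ is of Lie type in characteristic $p\ne r$, and $A$ consists of inner-diagonal automorphisms.
\item[$(3)$] $S$ is of Lie type in characteristic $p\ne r$, and $A=\langle S,\delta\alpha\rangle$, where $\delta$ is inner-diagonal and $\alpha$ is a field or graph-field automorphism of order $s$ with $r\nmid|L:C_L(\alpha)|$.
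\end{itemize}
In (3), $C_L(\alpha)$ is the universal group of the same type over the subfield of index $s$ if $\alpha$ is a field automorphism, and it is the corresponding twisted group if $\alpha$ is a graph-field automorphism.

\end{document}
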